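\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\defn}[1]{\emph{\textbf{#1}}}
\newcommand{\cB}{\mathcal{B}}

\title{A Simpler Rounding for Nested Active-Time Scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \defn{active-time scheduling}, preemptible jobs must run inside their time windows on a machine that handles $g$ jobs per slot, and the number of slots used is to be minimized. Cao, Fineman, Li, Mestre, Russell and Umboh proved that there is a $9/5$-approximation algorithm when the windows are laminar (nested).

This paper gives a short, self-contained proof of their theorem, with the better ratio $5/3$. We add one inequality per window to the natural linear program. We then open, in every window, $5/3$ times its fractional number of slots, rounded down and capped at the window's size. The slots can be chosen arbitrarily. If the innermost slots are chosen first, the ratio can be lowered to $3/2$, which is the integrality gap of the program.
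\end{abstract}

\section{Introduction}

An instance of the active-time problem~\cite{CGK} consists of a positive integer $g$ and a set $J$ of $n$ jobs. Job $j$ has an integer processing time $p_j\ge 1$. Its integer release time $r_j$ and deadline $d_j$ determine its \defn{window} $W_j=\{r_j,\dots,d_j-1\}$, a set of time slots. A schedule gives each job $j$ exactly $p_j$ distinct slots of $W_j$, and gives no slot to more than $g$ jobs. A slot is \defn{active} if some job receives it, and we seek a schedule with as few active slots as possible.

Call a set of slots \defn{feasible} if some schedule uses only those slots. One maximum flow computation decides feasibility and finds the schedule. We may therefore assume that a schedule exists, and the task is to choose a small feasible set of slots to open.

\subsection*{Problem History}

The model is due to Chang, Gabow and Khuller~\cite{CGK}, who solve it exactly for unit jobs. For general processing times, Chang, Khuller and Mukherjee~\cite{CKM} obtain a $2$-approximation from the natural linear program (LP), whose integrality gap is $2$. Kumar and Khuller~\cite{KK} reach the same ratio greedily. C\u{a}linescu and Wang~\cite{CW} reach it by a different rounding, and also propose a stronger LP. Saha and Purohit~\cite{SP} prove that the problem is NP-complete.

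\subsection*{Nested active-time scheduling}

An instance is \defn{nested} if any two windows are disjoint or one contains the other. Cao et al.~\cite{Cao} show that this case is still NP-complete, and their main theorem is a $9/5$-approximation for it. We know of no other proof of a ratio below $2$ for nested instances. We give a simpler proof, with ratio $5/3$ (Theorem~\ref{thm:main}). Section~\ref{sec:gap}, which is not needed for that theorem, improves the ratio to $3/2$.

The obstacle, identified in~\cite{Cao}, is a window in which the LP opens $1+\varepsilon$ slots. We cannot afford to round all such windows up. However, rounding one down can displace much more than $\varepsilon$ units of a job. Suppose that $g$ unit jobs share a window of two slots. For large $g$, the natural LP can also place $1+\varepsilon$ units of another job there, and a single open slot has room for none of it.

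Cao et al.\ make up for this loss in the analysis. They put the tree of windows into a canonical binary form, push the LP solution down the tree, and classify nodes into three types. They then group each node that was rounded down into a triple with two nodes that were rounded up, and treat the triples case by case according to their position in the tree.

We prevent the loss in the LP instead. One valid inequality, constraint~\eqref{c:new}, ensures that rounding down displaces at most $2\varepsilon$ units of each job. Each enclosing window can absorb so small a loss, as a one-line count shows (Lemma~\ref{lem:deficient}). Neither the instance nor the LP solution has to be transformed, and there are no node types or triples.

Several ingredients are borrowed. The natural LP and the flow network appear in~\cite{CKM}. From~\cite{Cao} we take constraint~\eqref{c:two}, which is a special case of one of theirs, and the idea of rounding bottom-up with a budget proportional to the LP value of each window. The cut condition of Lemma~\ref{lem:cut} and its use together with the bound~\eqref{eq:slot} are also theirs. Everything we need from these papers is proved below. The new parts are constraint~\eqref{c:new} and the feasibility proof built on it.

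\subsection*{Related work}

Constraint~\eqref{c:new} comes from the alternative that a window has either at most one or at least two active slots. It is thus an instance of the general method of split cuts~\cite{CKS}. The layers in the proof of Lemma~\ref{lem:layers} resemble the tracks used for busy-time scheduling in~\cite{CKM}. Albers and van der Heijden~\cite{AH} study throughput maximization under an active-time budget, including the case of laminar windows. Chau and Li~\cite{CL} survey other variants.

\section{Preliminaries}

Fix a nested instance. A \defn{window} is any of the sets $W_j$, and $T$ is the union of all windows. For a window $W$, let $J(W)=\{j\in J: W_j\subseteq W\}$. Write $a^+=\max\{a,0\}$. For the vectors $p$, $x$ and $y$, a set in place of an argument denotes a sum, as in $p(X)=\sum_{j\in X}p_j$ and $y(A,X)=\sum_{t\in A}\sum_{j\in X}y(t,j)$.

For $X\subseteq J$, the number of jobs of $X$ that slot $t$ can serve is
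\[
u_X(t)=\min\bigl\{g,\ |\{j\in X: t\in W_j\}|\bigr\}.
\]
Because the windows are nested, this function is a sum of indicator functions of windows.

\begin{lemma}\label{lem:layers}
Every $Y\subseteq J$ has a subset $Y'$ such that each slot $t$ lies in the windows of exactly $u_Y(t)$ jobs of $Y'$.
\end{lemma}
\begin{proof}
Repeat the following $g$ times: among the jobs of $Y$ not yet chosen, choose one job for each inclusion-maximal window. The windows chosen in one round are disjoint, and they cover the windows of all jobs that were available in that round. So each round chooses exactly one job whose window contains $t$, as long as such a job remains. Let $Y'$ be the set of chosen jobs.
\end{proof}

\section{Algorithm}

\subsection{Linear Program}

The variable $x(t)$ is the extent to which slot $t\in T$ is open, and $y(t,j)$ is the amount of job $j$ placed in $t$. For a window $W$ we abbreviate $e(W)=x(W)-1$. The program is
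\begin{equation}\label{LP}
\textbf{min}\quad x(T)\quad\textbf{s.t.}
\end{equation}
\vspace*{-22pt}
\begin{align}
y(T,j)&=p_j &&\forall j, \label{c:job}\\
y(t,J)&\le g\cdot x(t) &&\forall t, \label{c:cap}\\
0\le y(t,j)&\le x(t)\le 1 &&\forall t,j, \label{c:box}\\
y(t,j)&=0 &&\forall j,\ t\notin W_j, \label{c:win}\\
x(W)&\ge 2 &&\forall \text{ windows } W \text{ with } |J(W)|>g, \label{c:two}\\
\sum_{j\notin J(W)}\bigl(y(W,j)-2e(W)\bigr)^+&\le g-|J(W)| &&\forall \text{ windows } W \text{ with } |J(W)|\le g. \label{c:new}
\end{align}
To make~\eqref{c:new} linear, replace each term $a^+$ by a new variable $z$ with $z\ge a$ and $z\ge0$.

\begin{lemma}\label{lem:valid}
The optimum of LP~\eqref{LP} is at most the number of active slots of any schedule.
\end{lemma}
\begin{proof}
The $0/1$ vectors $x,y$ that describe a schedule clearly satisfy \eqref{c:job}--\eqref{c:two}. Consider~\eqref{c:new}. If $x(W)=1$, then all jobs of $J(W)$ run in the only active slot of $W$, and the left side counts the other jobs in that slot. Otherwise $x(W)\ge2$, so $y(W,j)\le x(W)\le 2e(W)$ for all $j$, and the left side is $0$.
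\end{proof}

Fix an optimal solution $(x,y)$. Constraints \eqref{c:job}--\eqref{c:win} give $x(W_j)\ge p_j\ge 1$ for every job $j$, and
\begin{equation}\label{eq:slot}
y(t,X)\le u_X(t)\,x(t)\qquad\text{for all } t\in T \text{ and } X\subseteq J.
\end{equation}

\subsection{Rounding Algorithm}

\begin{algorithm}[H]
\caption{Rounding $x$ to a set $S$ of open slots}\label{alg}
\begin{algorithmic}[1]
\State $S\gets\emptyset$
\For{each window $W$, in order of nondecreasing size}
  \While{$|S\cap W|<\min\bigl\{|W|,\ \lfloor\frac53 x(W)\rfloor\bigr\}$}
    \State add an arbitrary slot of $W\setminus S$ to $S$
  \EndWhile
\EndFor
\end{algorithmic}
\end{algorithm}

From here on, $S$ is the output of Algorithm~\ref{alg}, and $s(A)=|S\cap A|$ for $A\subseteq T$.

\begin{lemma}\label{lem:cost}
$|S|\le\frac53x(T)$.
\end{lemma}
\begin{proof}
Among the windows whose iteration added a slot, take the inclusion-maximal ones. They are disjoint and cover $S$. Each such window $W$ has at most $\frac53x(W)$ open slots at the end of its iteration, and by maximality it gains none later.
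\end{proof}

\section{Feasibility of $S$}

\subsection{A Sufficient Condition}

\begin{lemma}\label{lem:cut}
The set $S$ is feasible if every $X\subseteq J$ satisfies
\begin{equation}\label{eq:cut}
p(X)\le\sum_{t\in S}u_X(t).
\end{equation}
\end{lemma}
\begin{proof}
Join a source to each job $j$ with capacity $p_j$, each job $j$ to each slot of $S\cap W_j$ with capacity $1$, and each slot of $S$ to a sink with capacity $g$. Take any cut, and let $X$ be the set of jobs on its source side. For each $t\in S$, the cut contains the arc from $t$ to the sink or all arcs from $X$ to $t$. Its capacity is therefore at least $p(J\setminus X)+\sum_{t\in S}u_X(t)\ge p(J)$. By the max-flow min-cut theorem there is an integral flow of value $p(J)$, and such a flow is a schedule.
\end{proof}

\subsection{Deficient Windows}

Every window $W$ contains an open slot, because $x(W)\ge1$. The stopping rule of the algorithm also gives
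\begin{equation}\label{eq:stop}
x(W)<\tfrac35\bigl(s(W)+1\bigr)\qquad\text{for every window } W\not\subseteq S.
\end{equation}
Call a window $W$ \defn{deficient} if $s(W)<x(W)$. Such a window contains a closed slot, since $x(W)\le|W|$. Let $\cB$ be the family of inclusion-maximal deficient windows; its members are disjoint. For a window $W$, let $m(W)$ be the number of members $B\in\cB$ with $B\subseteq W$, and let $E(W)$ be the sum of $e(B)$ over these members.

\begin{lemma}\label{lem:deficient}
\textup{(a)} Every $B\in\cB$ has exactly one open slot, denoted $t_B$, and $0<e(B)<\frac15$.

\noindent\textup{(b)} If a window $W$ is contained in no member of $\cB$, then $x(W)+E(W)\le s(W)$.
\end{lemma}
\begin{proof}
(a) By~\eqref{eq:stop}, $1\le s(B)<x(B)<\frac35(s(B)+1)$. This forces $s(B)=1$ and $1<x(B)<\frac65$.

(b) The window $W$ is not deficient, which settles the case $m(W)=0$. If $m(W)\ge1$, then $s(W)\ge x(W)>m(W)$ by (a), so $s(W)\ge m(W)+1\ge2$. Also $W$ contains a closed slot, so \eqref{eq:stop} and (a) give
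\[
x(W)+E(W)<\tfrac35\bigl(s(W)+1\bigr)+\tfrac15\bigl(s(W)-1\bigr)=\tfrac45s(W)+\tfrac25\le s(W).\qedhere
\]
\end{proof}

\subsection{Proof of \eqref{eq:cut}}\label{sec:proof}

Fix $X\subseteq J$, and let $Y$ consist of the jobs of $X$ whose windows are contained in no member of $\cB$. For $j\in Y$ and $B\in\cB$, the window $W_j$ either contains $B$ or is disjoint from it. We first bound the work that the LP places in a member of $\cB$.

\begin{lemma}\label{lem:local}
Every $B\in\cB$ satisfies $y(B,X)\le u_X(t_B)+2u_Y(t_B)\,e(B)$.
\end{lemma}
\begin{proof}
Let $a=|X\cap J(B)|$, and let $k$ be the number of jobs of $Y$ whose windows contain $B$. No job of $X$ other than these $a+k$ can use $B$. All their windows contain $t_B$, because every window contains an open slot. Hence $u_X(t_B)=\min\{g,a+k\}$ and $u_Y(t_B)=\min\{g,k\}$.

If $k\ge g$, the claim follows from~\eqref{c:cap}, which gives $y(B,X)\le g+g\,e(B)$. So let $k<g$. Since $x(B)<2$, the jobs of $J(B)$ have unit length, and so $y(B,X)=a+y(B,Y)$. Moreover $|J(B)|\le g$ by~\eqref{c:two}, so~\eqref{c:new} applies to $B$. Constraints \eqref{c:box} and~\eqref{c:new} give, respectively,
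\[
y(B,Y)\le k+k\,e(B)\qquad\text{and}\qquad y(B,Y)\le g-a+2k\,e(B).
\]
Thus $y(B,X)\le\min\{g,a+k\}+2k\,e(B)$.
\end{proof}

Let $U$ be the set of slots of $T$ that lie in no member of $\cB$. For $j\in Y$ we have
\[
x(W_j)=x(W_j\cap U)+m(W_j)+E(W_j)\qquad\text{and}\qquad s(W_j)=s(W_j\cap U)+m(W_j).
\]
Lemma~\ref{lem:deficient}(b) therefore says that $x(W_j\cap U)+2E(W_j)\le s(W_j\cap U)$. Sum this over the jobs $j$ in the set $Y'$ of Lemma~\ref{lem:layers}. Each slot $t$ is counted $u_Y(t)$ times and each $B\in\cB$ is counted $u_Y(t_B)$ times. Since $u_Y=u_X$ on $U$, we obtain
\begin{equation}\label{eq:sum}
\sum_{t\in U}u_X(t)\,x(t)+2\sum_{B\in\cB}u_Y(t_B)\,e(B)\le\sum_{t\in S\cap U}u_X(t).
\end{equation}
Now apply \eqref{eq:slot} and Lemma~\ref{lem:local}, and then~\eqref{eq:sum}:
\begin{align*}
p(X)=y(U,X)+\sum_{B\in\cB}y(B,X)
&\le\sum_{t\in U}u_X(t)\,x(t)+\sum_{B\in\cB}\bigl(u_X(t_B)+2u_Y(t_B)\,e(B)\bigr)\\
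&\le\sum_{t\in S\cap U}u_X(t)+\sum_{B\in\cB}u_X(t_B)=\sum_{t\in S}u_X(t).
\end{align*}
This proves~\eqref{eq:cut}, and we arrive at the main theorem.

\begin{theorem}\label{thm:main}
Nested active-time scheduling can be approximated in polynomial time within a factor of $5/3$, and in particular within $9/5$.
\end{theorem}
\begin{proof}
The set $S$ is feasible by Lemma~\ref{lem:cut}. By Lemmas \ref{lem:valid} and~\ref{lem:cost}, its size is at most $5/3$ times the optimum. All steps take time polynomial in the input size and $|T|$.

If times are written in binary, the dependence on $|T|$ is removed in the usual way. The release times and deadlines cut $T$ into fewer than $2n$ segments. The LP is invariant under permuting the slots of a segment, so by averaging it has an optimal solution that is constant on each segment. An LP with $O(n^2)$ variables and constraints finds such a solution. Algorithm~\ref{alg} only needs to record the number of open slots in each segment, and it can open them in bulk. In the flow network, merge the $c$ open slots of a segment into one node and multiply the capacities at that node by $c$. An integral flow sends to this node at most $c$ units of each job and at most $gc$ units in all. Listing these units job by job and dealing them cyclically to the $c$ slots (McNaughton's rule~\cite{McN}) gives a compactly described schedule.
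\end{proof}

\section{Integrality gap}\label{sec:gap}

Algorithm~\ref{alg} is free to choose which slots it opens. Preferring the innermost ones, much as the LP transformation of~\cite{Cao} does, gives the best ratio possible relative to our LP.

\begin{theorem}
The integrality gap of LP~\eqref{LP} on nested instances is exactly $3/2$, and nested active-time scheduling has a polynomial-time $3/2$-approximation.
\end{theorem}
\begin{proof}
For the lower bound, take $2g+1$ unit jobs with a common window of three slots. Every schedule uses all three slots. The solution $y(t,j)=\frac13$, $x(t)=\frac{2g+1}{3g}$ is feasible for the LP, and its value $2+1/g$ tends to $2$.

For the upper bound, run Algorithm~\ref{alg} with $\frac32$ in place of $\frac53$, always adding a slot of $W\setminus S$ that lies in the largest number of windows. This too can be done segment by segment. As before, $|S|\le\frac32x(T)$ and every window contains an open slot. Inequality~\eqref{eq:stop} becomes $x(W)<\frac23(s(W)+1)$, so Lemma~\ref{lem:deficient}(a) holds with $\frac13$ in place of $\frac15$. Section~\ref{sec:proof} uses this bound only in the form $e(B)<1$. It therefore remains to prove Lemma~\ref{lem:deficient}(b), and again we may assume $m(W)\ge1$.

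Since $s(W)\ge x(W)>m(W)$, some open slot $t\in W$ lies in no member of $\cB$. Let $V\subseteq W$ be the smallest window containing $t$. Suppose that $V$ contains some $B\in\cB$. Then each slot of $B$ lies in every window that contains $t$, and in $B$ as well. So all of $B$ was opened before $t$, which is impossible for a deficient window. No member of $\cB$ contains $V$ either, as $t\in V$. Hence $V$ is disjoint from all members of $\cB$, and
\[
s(W)\ge x(W)>m(W)+x(V)\ge m(W)+1.
\]
Thus $m(W)\le s(W)-2$, and
\[
x(W)+E(W)<\tfrac23\bigl(s(W)+1\bigr)+\tfrac13\bigl(s(W)-2\bigr)=s(W).\qedhere
\]
\end{proof}

\end{document}
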